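\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=$(\roman*)$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
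\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{\emph{F}-purity, Frobenius splitting, and Cartier operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Datta and Murayama proved that for algebras essentially of finite type over a complete local ring of characteristic $p$, $F$-purity implies Frobenius splitting and strong $F$-regularity implies split $F$-regularity. We determine which $F$-pure rings with a dualizing complex can replace the complete local ring: they are exactly those whose dualizing complex carries, for each maximal ideal, a Cartier operator that is nondegenerate there. Over such a base, every pure map $M\to F^e_*N$ with $M$ and $N$ finitely generated splits. For a regular local base, it is enough to test one finite algebra. We also extend the splitting theorem to every Noetherian base ring over which Frobenius trace ideals of module-finite algebras commute with completion. As an application, the theorem holds over a $k$-affinoid algebra of positive dimension if and only if there is a nonzero continuous functional $k^{1/p}\to k$. Finally, we show that the theorem fails over a certain excellent split $F$-regular regular local ring all of whose quotient domains are $F$-solid.
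\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the 1970s, Hochster and Roberts began the study of Noetherian rings of characteristic $p>0$ whose Frobenius map $R\to F_*R$ is pure \cite{HR76}. A decade later, Mehta and Ramanathan introduced the stronger requirement that this map split \cite{MR85}. The two conditions agree for $F$-finite rings \cite[Cor.\ 5.3]{HR76} and for complete local rings \cite[Lem.\ 1.2]{Fed83}, but they differ for some excellent regular rings \cite{DM23}. Using the gamma construction of Hochster and Huneke, Datta and Murayama proved the following when $R$ is complete local \cite[Thm.\ 3.1.1]{DM20}:
\begin{equation}\tag{$\ast$}\label{eq:star}
\parbox{0.85\textwidth}{\itshape Among $R$-algebras essentially of finite type, the $F$-pure ones are Frobenius split, and the strongly $F$-regular ones are split $F$-regular.}
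\end{equation}
This paper asks which base rings $R$ satisfy \eqref{eq:star}.

The closest later work is that of Datta, Epstein, Schwede, and Tucker on \emph{Frobenius Ohm--Rush trace} (FORT) rings \cite{DEST}, which builds on \cite{DET}. These are the regular rings $R$ for which $F_*R$ is strictly Mittag-Leffler, so that pure maps from finitely generated modules to $F_*R$ split. Combined with Fedder's argument, this gives splittings for quotients of FORT rings, and we claim no novelty for that implication. We are after a condition that is necessary as well as sufficient, and that does not refer to a regular ambient ring.
\medskip

Let $\omega$ be a dualizing complex for $R$. A \emph{Cartier operator} is a morphism $T\colon F_*\omega\to\omega$ in the derived category. It acts on the local cohomology of $\omega$ at a maximal ideal $\fm$, which is an injective hull of $R/\fm$. We call $T$ \emph{nondegenerate at $\fm$} if it does not kill the socle. We say that $R$ \emph{has enough Cartier operators} if such a $T$ exists for each $\fm$. Our first main result is that this is the condition we seek.

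\begin{theorem}[see Theorems \ref{thm:sufficient} and \ref{thm:converse}]\label{intro:main}
If a Noetherian ring $R$ of characteristic $p$ has enough Cartier operators, then $R$ satisfies \eqref{eq:star}. Moreover, if $S$ is essentially of finite type over $R$ and $M,N$ are finitely generated $S$-modules, then every pure map $M\to F^e_*N$ splits.

Conversely, let $R$ be an $F$-pure ring with a dualizing complex. If every $F$-pure $R$-algebra of finite type is Frobenius split, then $R$ has enough Cartier operators.
\end{theorem}

\noindent No excellence hypothesis is needed. The rings with enough Cartier operators include all fields, and they are stable under extensions essentially of finite type, ideal-adic completions, and Henselizations (Proposition \ref{prop:permanence}). Thus we recover the theorem of Datta and Murayama, without the gamma construction. It also follows that the first half of \eqref{eq:star} implies the second over any ring with a dualizing complex (Corollary \ref{cor:halves}).

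For regular rings the criterion is very concrete. In the local case it reads as follows.

\begin{theorem}[see Theorem \ref{thm:regular}]
Let $R$ be a regular local ring of characteristic $p$ with regular parameters $x_1,\dots,x_d$. Then $R$ satisfies \eqref{eq:star} if and only if the single ring $R[x_1^{1/p},\dots,x_d^{1/p}]$ is Frobenius split, if and only if $R$ is FORT.
\end{theorem}

We next consider base rings that need not be $F$-pure or have a dualizing complex. For $c\in S$, let $\Tr^e_S(c)$ be the ideal of values at $c$ of the $S$-linear maps $F^e_*S\to S$. The implication ``$F$-pure $\Rightarrow$ Frobenius split'' says that $\Tr^1_S(1)$ is the unit ideal as soon as this holds for the completed local rings of $S$. A natural strengthening is that all the ideals $\Tr^e_S(c)$ commute with localization and completion.

\begin{theorem}[see Theorem \ref{thm:general}]\label{intro:general}
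For any Noetherian ring $R$ of characteristic $p$, the following are equivalent.
\begin{enumerate}
\item Trace ideals commute with completion at the maximal ideals of module-finite $R$-algebras.
\item Trace ideals commute with completion at all primes of all $R$-algebras essentially of finite type.
\end{enumerate}
They imply \eqref{eq:star} and the splitting of pure maps in Theorem \ref{intro:main}. If $R$ has a dualizing complex and finite Krull dimension, they hold if and only if $R$ has enough Cartier operators.
\end{theorem}

\noindent Complete local rings satisfy $(i)$ trivially.
\medskip

Recall from \cite{DM20} that $R$ is \emph{$F$-solid} if there is a nonzero $R$-linear map $F_*R\to R$. We show that $F$-solidity alone implies \eqref{eq:star} for Dedekind domains and for regular local rings with Taylor expansions (Proposition \ref{prop:solid}). In rigid analytic geometry we obtain a complete answer.

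\begin{corollary}[see Corollary \ref{cor:affinoid}]
Let $k$ be a complete non-Archimedean field of characteristic $p$, and let $R$ be a $k$-affinoid algebra or a convergent power series ring over $k$, with $\dim R>0$. Then $R$ satisfies \eqref{eq:star} if and only if there is a nonzero continuous $k$-linear map $k^{1/p}\to k$.
\end{corollary}

\noindent In particular, such a functional makes Tate algebras and convergent power series rings split $F$-regular, which was left open in \cite[Rem.\ 3.3.9]{DM20}. It also makes them FORT. For Tate algebras, the FORT property was known when $k$ is spherically complete or $k^{1/p}$ has a dense subspace of countable dimension \cite[Thm.\ D]{DEST}.

These cases suggest that \eqref{eq:star} might hold whenever every quotient domain of $R$ is $F$-solid. This is false.

\begin{theorem}[see Theorem \ref{thm:example}]
For every $p$ there is an excellent split $F$-regular regular local ring $A$ of dimension two such that every quotient domain of $A$ is $F$-solid, but some regular local ring module-finite over $A$ is $F$-solid and not Frobenius split.
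\end{theorem}

\noindent The example gives a negative answer to \cite[Question 8.2]{DM20}. It also shows that $F$-purity cannot be dropped from the converse in Theorem \ref{intro:main}. We have not removed the dualizing complex from that converse; see \S\ref{sec:questions}.

\section{Notation and preliminaries}

All rings are Noetherian of characteristic $p>0$, and \emph{finite} modules are finitely generated modules. We write $E_\fp$ for an injective hull of the residue field $\kappa(\fp)$ at a prime $\fp$.

\subsection{Frobenius}
For $e\ge1$, let $F^e_*$ and $F^{e*}$ be restriction and extension of scalars along the $e$-th Frobenius map of a ring $S$. For $S$-modules $N$ and $X$ we have
\begin{equation}\label{eq:proj}
F^e_*N\otimes_SX=F^e_*(N\otimes_SF^{e*}X).
\end{equation}
Let $\wh S$ be the completion of $S_\fp$. The $S_\fp$-module $N\otimes_SF^{e*}E_\fp$ is $\fp$-power torsion, so it is unchanged by $-\otimes_S\wh S$. Hence
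\begin{equation}\label{eq:complete}
F^e_*N\otimes_SE_\fp=F^e_*(N\otimes_S\wh S)\otimes_{\wh S}E_\fp .
\end{equation}
For every $\wh S$-module $X$, Matlis duality gives
\begin{equation}\label{eq:matlis}
\Hom_{\wh S}(X,\wh S)=\Hom_{\wh S}(X\otimes_{\wh S}E_\fp,E_\fp).
\end{equation}

We put $\cH(S)=\Hom_S(F_*S,S)$. A map $\phi\in\cH(S)$ induces $\wt\phi\in\cH(S[x_1,\dots,x_n])$ by
\begin{equation}\label{eq:tilde}
\wt\phi\Bigl(\sum_\alpha a_\alpha x^\alpha\Bigr)=\sum_\beta\phi\bigl(a_{p\beta+(p-1,\dots,p-1)}\bigr)x^\beta .
\end{equation}
The same formula applies to power series.

Let $\lambda^e_c\colon S\to F^e_*S$ be the linear map sending $1$ to $c$. The ring $S$ is \emph{split $F$-regular} (resp.\ \emph{$F$-pure regular}) if, for each $c$ outside the minimal primes, some $\lambda^e_c$ splits (resp.\ is pure). It is \emph{strongly $F$-regular} if all its local rings are $F$-pure regular. By \cite[Lem.\ 3.6]{Has10}, this agrees with the tight closure definition used in \cite{DM20}. Regular rings are strongly $F$-regular.

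\subsection{Dualizing complexes}
A \emph{dualizing complex} for $S$ is a bounded complex $\omega$ with finite cohomology whose localization at each prime is dualizing in the usual sense. We thus allow infinite Krull dimension. For a finite module $M$, the complex $\RHom_S(M,\omega)$ has bounded finite cohomology and biduality holds \cite[Thm.\ 3.3]{AIL10}.

Let $\check C_\fp$ be the \v Cech complex of $S_\fp$ on generators of $\fp$. The complex $\omega\otimes\check C_\fp$ has cohomology in a single degree $t(\fp)$, and $t$ is the \emph{codimension function} of $\omega$. Put
\[
H_\fp(X)=H^{t(\fp)}(X\otimes_S\check C_\fp).
\]
This functor commutes with $F^e_*$, and we identify $H_\fp(\omega)$ with $E_\fp$. For finite $M$ we have
\begin{equation}\label{eq:dualM}
\RHom_S(M,\omega)\otimes\check C_\fp\simeq\Hom_S(M,E_\fp)[-t(\fp)].
\end{equation}
If $K$ is bounded above with finite cohomology, then $\Hom_{D(S)}(K,\omega)$ is a finite module whose formation commutes with localization. Local duality gives an isomorphism
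\begin{equation}\label{eq:locdual}
H_\fp(K)\overset{\sim}{\longrightarrow}\Hom_S\bigl(\Hom_{D(S)}(K,\omega),E_\fp\bigr),\qquad \xi\longmapsto\bigl(g\mapsto H_\fp(g)(\xi)\bigr).
\end{equation}
For bounded $K$ this is \cite[Ch.\ V, Thm.\ 6.2]{Har66}, and neither side changes if $K$ is truncated far enough to the left.

\section{Cartier operators and the splitting of pure maps}

In this section we prove the first half of Theorem \ref{intro:main}. We first show that nondegenerate operators pass to algebras essentially of finite type. We then use them to produce maps $F^e_*N\to M$.

\subsection{Nondegenerate Cartier operators}
\begin{definition}
A \emph{Cartier operator} on a dualizing complex $\omega$ for $R$ is a morphism $T\colon F_*\omega\to\omega$ in $D(R)$. It is \emph{nondegenerate at $\fp$} if the map $T_\fp=H_\fp(T)\colon F_*E_\fp\to E_\fp$ is nonzero on the socle of $E_\fp$. The ring $R$ \emph{has enough Cartier operators} if it has a dualizing complex that carries, for every maximal ideal $\fm$, a Cartier operator nondegenerate at $\fm$.
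\end{definition}

The map $T_\fp$ sends the socle into itself, and does so surjectively if $T$ is nondegenerate at $\fp$. In that case the iterates $T^e\colon F^e_*\omega\to\omega$ are also nonzero on the socle.

\begin{lemma}\label{lem:nondeg}
Let $T$ be a Cartier operator on $\omega$ that is nondegenerate at $\fp$.
\begin{enumerate}
\item For $I\subseteq\fp$, it induces an operator on $\RHom_R(R/I,\omega)$ that is nondegenerate at $\fp/I$.
\item It is nondegenerate at every prime contained in $\fp$.
\item Formula \eqref{eq:tilde} defines an operator $\wt T$ on $\omega\otimes_RR[x]$ that is nondegenerate at every prime lying over $\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\omega$ by a bounded below complex of injective modules, and $T$ by a chain map.

$(i)$ The subcomplex killed by $I$ is stable under $T$. By \eqref{eq:dualM}, its inclusion induces on $H_\fp$ the inclusion $(0:_{E_\fp}I)\subseteq E_\fp$. These two modules have the same socle.

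$(ii)$ By induction along a saturated chain of primes, localization, and $(i)$, we may assume that $(R,\fp)$ is a local domain of dimension one and that the smaller prime is $(0)$. Then $\omega$ is a shift of a torsion-free module, and $T$ is a nonzero map of modules. It therefore remains nonzero over the fraction field.

$(iii)$ We may assume that $(R,\fp)$ is local. By $(ii)$, it suffices to treat a maximal ideal $\fq=(\fp,f)$ with $f$ monic. Computing local cohomology first along $\fp$ and then along $f$ gives $E_\fq=E_\fp[x]_f/E_\fp[x]$. The operator acts on $E_\fp[x]$ by \eqref{eq:tilde} with $\phi=T_\fp$. The same formula defines a $p^{-1}$-linear map on $E_\fp(\!(x^{-1})\!)$, which restricts to the induced operator on the submodule $E_\fp[x]_f$.

Choose $z$ in the socle of $E_\fp$ with $T_\fp(z)\ne0$. The element $zx^{\deg f-1}/f$ represents a class killed by $\fq$, and its coefficient of $x^{-1}$ is $z$. The coefficient of $x^{-1}$ in its image is $T_\fp(z)$. So the image is not in $E_\fp[x]$.
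\end{proof}

\begin{proposition}\label{prop:permanence}
Suppose that $R$ has enough Cartier operators. Then so do every $R$-algebra essentially of finite type, every ideal-adic completion of $R$, and every Noetherian filtered colimit of \'etale $R$-algebras. Fields and complete local rings have enough Cartier operators.
\end{proposition}

\begin{proof}
Lemma \ref{lem:nondeg} handles quotients, localizations, and polynomial rings.

Let $R'$ be the $I$-adic completion of $R$ or a Noetherian ind-\'etale $R$-algebra. If $\fq\subset R'$ is maximal and lies over $\fp$, then $R_\fp\to R'_\fq$ is flat and its closed fiber is a field. Hence $\omega'=\omega\otimes_RR'$ is dualizing, and $E_\fp\to E_\fq=E_\fp\otimes R'_\fq$ is injective and sends socle to socle. It is therefore enough to factor $T\otimes R'\colon F_*\omega\otimes_RR'\to\omega'$ through the natural map
\[
\rho\colon F_*\omega\otimes_RR'\longrightarrow F_*\omega'.
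\]
In the ind-\'etale case, the relative Frobenius is an isomorphism, and hence so is $\rho$. In the complete case, let $Z$ be the Koszul complex on generators of $I$. The source and the target of $\rho\otimes Z$ are both quasi-isomorphic to $F_*\omega\otimes Z$, because $-\otimes_RR'$ does not change $I$-power torsion modules. So the cone of $\rho$ has zero derived completion. Since $\omega'$ is derived complete, the factorization exists (see \cite[Tag 091N]{Stacks}).

Over a field, every nonzero functional $F_*k\to k$ is nondegenerate. The last assertion now follows from the Cohen structure theorem.
\end{proof}

\subsection{Cartier separated rings}
Let $M,N$ be finite $S$-modules and let $\fp\in\Spec S$. There is a pairing
\[
\Hom_S(F^e_*N,M)\times\bigl(F^e_*N\otimes_S\Hom_S(M,E_\fp)\bigr)\longrightarrow E_\fp,\qquad\langle\psi,n\otimes h\rangle=h(\psi(n)).
\]

\begin{definition}
The ring $S$ is \emph{Cartier separated} if, for all $e,M,N,\fp$ and every nonzero $\xi\in F^e_*N\otimes_S\Hom_S(M,E_\fp)$, there is a $\psi$ with $\langle\psi,\xi\rangle\ne0$.
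\end{definition}

This property passes to quotients. It also passes to localizations, since a finite module over a localization of $S$ is the localization of a finite $S$-module. Taking $M=N=S$, we see that a Cartier separated ring satisfies
\begin{equation}\label{eq:ann}
\bigl(0:_{E_\fp}\Tr^e_S(c)\bigr)=\{z\in E_\fp : c\otimes z=0\text{ in }F^e_*S\otimes_SE_\fp\}.
\end{equation}
By \eqref{eq:matlis}, this formula also holds at the maximal ideal of any complete local ring.

\begin{proposition}\label{prop:consequences}
Let $S$ be Cartier separated.
\begin{enumerate}
\item If $M,N$ are finite, then the pure locus of any map $f\colon M\to F^e_*N$ is open, and $f$ splits if it is pure.
\item If $S$ is $F$-pure, it is Frobenius split. If $S$ is strongly $F$-regular, it is split $F$-regular.
\item We have $\Tr^e_S(c)\wh{S_\fp}=\Tr^e_{\wh{S_\fp}}(c)$ for all $e$, $c$, and $\fp$.
\end{enumerate}
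\end{proposition}

\noindent For excellent rings, the pure locus of $\lambda^e_c$ is known to be open; see \cite{HY,LM}.

\begin{proof}
$(i)$ Let $Q$ be the cokernel of the map $\Hom_S(F^e_*N,M)\to\End_S(M)$ given by $\psi\mapsto\psi f$. It suffices to show that $f_\fp$ is pure exactly when $Q_\fp=0$. If $Q_\fp=0$, then $f_\fp$ splits. If $Q_\fp\ne0$, there is a nonzero map $\eta\colon\End_S(M)\to E_\fp$ factoring through $Q$. Since $E_\fp$ is injective,
\[
\Hom_S(\End_S(M),E_\fp)=M\otimes_S\Hom_S(M,E_\fp).
\]
The element $\xi=(f\otimes1)(\eta)$ satisfies $\langle\psi,\xi\rangle=\eta(\psi f)=0$ for all $\psi$. Hence $\xi=0$, and $f_\fp$ is not pure.

$(ii)$ The first assertion is a case of $(i)$. Let $S$ be strongly $F$-regular, and let $c$ lie outside the minimal primes. The pure loci of the maps $\lambda^e_c$ form an open cover of $\Spec S$. They increase with $e$, since $S$ is $F$-pure and $\lambda^{e+1}_c=F_*(\lambda^e_c)\circ F$. So some $\lambda^e_c$ is pure, and it splits by $(i)$.

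$(iii)$ By \eqref{eq:ann} and \eqref{eq:complete}, the two ideals have the same annihilator in $E_\fp$. They are equal by Matlis duality.
\end{proof}

\begin{theorem}\label{thm:sufficient}
If $R$ has enough Cartier operators, then every $R$-algebra $S$ essentially of finite type is Cartier separated. In particular, $R$ satisfies \eqref{eq:star}.
\end{theorem}

\begin{proof}
Fix $e,M,N,\fp$ and $\xi\ne0$. By Proposition \ref{prop:permanence} and Lemma \ref{lem:nondeg}$(ii)$, the ring $S$ has a dualizing complex $\omega$ with an operator $T$ nondegenerate at $\fp$. Let $D$ be a bounded above complex of finite free modules representing $\RHom_S(M,\omega)$. Biduality and \eqref{eq:dualM} give
\[
\Hom_S(F^e_*N,M)=\Hom_{D(S)}(F^e_*N\otimes D,\omega),\qquad H_\fp(F^e_*N\otimes D)=F^e_*N\otimes\Hom_S(M,E_\fp).
\]
Under these identifications, $\langle\psi,-\rangle$ is $H_\fp(\psi)$.

By \eqref{eq:proj}, we have $F^e_*N\otimes D=F^e_*K$, where $K=N\otimes F^{e*}D$ is a bounded above complex of \emph{finite} modules. So $\xi$ is a nonzero element of $H_\fp(K)$, and \eqref{eq:locdual} gives $g\colon K\to\omega$ with $z=H_\fp(g)(\xi)\ne0$. The module $S_\fp z$ contains the socle of $E_\fp$, so $T^e_\fp(az)\ne0$ for some $a\in S_\fp$. After multiplying $a$ by the $p^e$-th power of a denominator, we may take $a\in S$. The map $\psi$ corresponding to $T^e\circ F^e_*(ag)$ then has $\langle\psi,\xi\rangle=T^e_\fp(az)\ne0$.
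\end{proof}

\section{Trace ideals and arbitrary base rings}

We now drop the dualizing complex. We say that \emph{traces commute with completion at $\fp\in\Spec S$} if the equality in Proposition \ref{prop:consequences}$(iii)$ holds at $\fp$ for all $e$ and all $c\in S$.

\begin{theorem}\label{thm:general}
For any ring $R$, the following are equivalent.
\begin{enumerate}
\item Traces commute with completion at every maximal ideal of every module-finite $R$-algebra.
\item Traces commute with completion at every prime of every $R$-algebra essentially of finite type.
\item Every $R$-algebra essentially of finite type is Cartier separated.
\end{enumerate}
If $R$ has a dualizing complex and finite Krull dimension, they are also equivalent to:
\begin{enumerate}[resume]
\item $R$ has enough Cartier operators.
\end{enumerate}
\end{theorem}

We already know that $(iv)\Rightarrow(iii)\Rightarrow(ii)\Rightarrow(i)$.

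\subsection{From module-finite algebras to algebras of finite type}
\begin{proof}[Proof of $(i)\Rightarrow(iii)$]
It suffices to treat $S=R[x_1,\dots,x_n]$. Fix $e,M,N$, a prime $\fq$ of $S$, and a nonzero element $\xi=\sum n_j\otimes h_j$ of $F^e_*N\otimes\Hom_S(M,E_\fq)$. Let $\fp=\fq\cap R$, and let $\wh R$ be the completion of $R$ at a maximal ideal containing $\fp$. In this proof, a hat on a module or an algebra denotes $-\otimes_R\wh R$. We will detect $\xi$ by a map over $\wh S$ and then approximate that map.

\emph{Step 1. Let $B$ be a module-finite $R$-algebra, $H$ a finite $B$-module, and $\chi'\colon F^e_*\wh B\to\wh H$ a $\wh B$-linear map. Then $\chi'(1)$ is an $\wh R$-linear combination of elements $\chi(1)$ with $\chi\in\Hom_B(F^e_*B,H)$.}

Let $B'=B\oplus J$ be the trivial square-zero extension by $J=H\oplus B\varepsilon$. The ideal $J$ kills $F^e_*B'$ and is its own annihilator. Hence $\Hom_{B'}(F^e_*B',B')=\Hom_B(F^e_*B',J)$. As $F^e_*(B\varepsilon)$ is a direct summand of $F^e_*B'$, we get
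\[
\Tr^e_{B'}(\varepsilon)=\{\chi(1):\chi\in\Hom_B(F^e_*B,J)\}.
\]
The same holds for $\wh{B'}$, which is a finite product of completions of $B'$ at maximal ideals. Now apply $(i)$ to $B'$ and project to $\wh H$.

\emph{Step 2. The ring $\wh R/\fp\wh R$ is reduced.}

Put $B=R/\fp$. For an associated prime $\fP$ of $\wh B$, the complete local domain $\wh B/\fP$ embeds in $\wh B$ as a module and is $F$-solid \cite[Thm.\ 5.3.1]{DM20}. So some element of $\cH(\wh B)$ is nonzero at $1$. By Step 1, some $\phi\in\cH(B)$ has $\phi(1)\ne0$. Extend $\phi$ to $\wh B$ by continuity. If $z^p=0$ in $\wh B$, then $z\phi(1)=\phi(z^p)=0$. Since $\phi(1)$ is a nonzerodivisor on $\wh B$, we get $z=0$.

\emph{Step 3. Passage to $\wh S$.}

Choose a minimal prime $\fP$ of $\fp\wh R$. Let $\fQ\subset\wh S$ correspond to a minimal prime of $\kappa(\fP)\otimes_{\kappa(\fp)}\kappa(\fq)$. By Step 2, the closed fiber of the flat map $S_\fq\to\wh S_\fQ$ is an Artinian localization of this tensor product, and hence is Gorenstein. Thus $E_\fQ=E_\fq\otimes\wh S_\fQ$ \cite[Lem.\ 7.10]{HH94}. By \eqref{eq:proj} and faithful flatness, the image $\xi'$ of $\xi$ in $F^e_*\wh N\otimes\Hom_{\wh S}(\wh M,E_\fQ)$ is nonzero.

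\emph{Step 4. There is a map $\psi'\colon F^e_*\wh N\to\wh M$ with $\langle\psi',\xi'\rangle\ne0$ such that $\psi'(\wh Rv)$ is a finite $\wh R$-module for every $v\in\wh N$.}

Write $\wh R$ as a quotient of a complete regular local ring $P$, and regard $\wh M,\wh N$ as modules over $U=P[x_1,\dots,x_n]$. Let $E$ be the injective hull of $\kappa(\fQ)$ over $U$. Choose $\phi\in\cH(P)$ nondegenerate at the maximal ideal, and put $\Phi=\wt\phi^{\,e}$. Under the usual identification $F^{e*}E=E$ of top local cohomology, the map $\Phi\otimes1\colon F^e_*U\otimes E\to E$ is nonzero on the socle, by Lemma \ref{lem:nondeg}. Since Frobenius is flat on $U$ and $E$ is injective,
\[
\wh N\otimes F^{e*}\Hom_U(\wh M,E)=\wh N\otimes\Hom_U(F^{e*}\wh M,E)=\Hom_U\bigl(\Hom_U(\wh N,F^{e*}\wh M),E\bigr).
\]
So $\xi'(g)\ne0$ for some $g\colon\wh N\to F^{e*}\wh M$. After multiplying $g$ by an element of $U$, we have $(\Phi\otimes1)(\xi'(g))\ne0$.

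Define $\psi'(v)=\sum\Phi(u_i)m_i$, where $g(v)=\sum u_i\otimes m_i$. Then $\langle\psi',\xi'\rangle=(\Phi\otimes1)(\xi'(g))\ne0$. For $r\in P$ we have $\psi'(rv)=\sum\Phi(ru_i)m_i$, and $\deg\Phi(ru_i)\le\deg u_i$. This proves the finiteness.

\emph{Step 5. Approximation.}

Choose a presentation of $N$ whose generators include the $n_j$. Let $r_1,\dots,r_s\in R$ be the coefficients of the entries of the presentation matrix, and put
\[
B=R[t_1,\dots,t_s]/(t_i^{p^e}-r_i).
\]
Sending $t_i$ to $r_i$ defines a map of $R$-algebras $B\to F^e_*R$. Its composite with $F^e_*R\to F^e_*B$ is the $e$-th Frobenius map of $B$. The $S$-algebra $S'=B[x_1^{1/p^e},\dots,x_n^{1/p^e}]$ is module-finite, we have $F^e_*S=F^e_*R\otimes_BS'$, and the presentation matrix of $F^e_*N$ over $F^e_*S$ lifts to $S'$. Hence $F^e_*N=F^e_*R\otimes_BN'$ for a finite $S'$-module $N'$, with $n_j=1\otimes n_j'$. For the $B$-module $H=\Hom_S(N',M)$, adjunction gives
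\[
\Hom_S(F^e_*N,M)=\Hom_B(F^e_*R,H).
\]
If $\psi$ corresponds to $\chi$, then $\psi(n_j)=\chi(1)(n_j')$. The same statements hold over $\wh R$, with $\wh B$ and $\wh H$.

Let $\chi'\colon F^e_*\wh R\to\wh H$ correspond to $\psi'$. Evaluating at finitely many generators of $N'$ and using Step 4, we see that the image of $\chi'$ is a finite $\wh R$-module. So it lies in $\wh{H_0}$ for a finite $B$-submodule $H_0\subseteq H$. Extend $\chi'$ to $F^e_*\wh B$ by composing with $F^e_*$ of an $\wh R$-linear retraction $\wh B\to\wh R$. The extension is $\wh B$-linear, because $\wh B$ acts through $F^e_*\wh R$.

Step 1, followed by restriction to $F^e_*R$, gives maps $\psi_l\colon F^e_*N\to M$ and elements $a_l\in\wh R$ with $\psi'(n_j)=\sum_la_l\psi_l(n_j)$ for all $j$. Thus $0\ne\langle\psi',\xi'\rangle=\sum_la_l\langle\psi_l,\xi\rangle$, and some $\langle\psi_l,\xi\rangle$ is nonzero.
\end{proof}

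\subsection{Recovering Cartier operators from trace ideals}
We use the following theorem of Kawasaki \cite[Thm.\ 1.3]{Kaw02}. If a ring of finite positive dimension has a dualizing complex whose codimension function is constant on the associated primes, then some ideal has a Cohen--Macaulay Rees algebra. The reduction to a Gorenstein ring below follows the proof of Sharp's conjecture in the same paper.

\begin{proof}[Proof of $(ii)\Rightarrow(iv)$]
Let $0=\bigcap Q_i$ be a primary decomposition in $R$, with $\sqrt{Q_i}=\fp_i$. Choose disjoint nonempty finite sets of variables $X_i$ such that $|X_i|-t(\fp_i)$ is independent of $i$. Let $B$ be the quotient of $R[\bigcup X_i]$ by the intersection of the primary ideals $(Q_i,X_j:j\ne i)$. At the radical of the $i$-th of these ideals, the codimension function has the value $t(\fp_i)+\sum_{j\ne i}|X_j|$, which is independent of $i$. So $B$ has a Cohen--Macaulay Rees algebra. The trivial extension $S$ of this Rees algebra by a canonical module is Gorenstein \cite[Thm.\ 3.3.6]{BH98}. It is of finite type over $R$ and surjects onto $R$. By Proposition \ref{prop:permanence}, it suffices to treat $S$.

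Let $\fn\subset S$ be maximal, and identify $E=E_\fn$ with the top local cohomology of $S_\fn$. The Frobenius action $F$ on $E$ gives an isomorphism $F_*S\otimes E\to F_*E$, $c\otimes z\mapsto cF(z)$. Choose $z$ with $F(z)\ne0$, and then $c\in S$ such that $cF(z)$ is a nonzero element of the socle. Formula \eqref{eq:ann} for $\wh{S_\fn}$ and hypothesis $(ii)$ give $\Tr^1_S(c)z\ne0$. So some $\phi\in\cH(S)$ has $\phi_\fn(cF(z))=\phi(c)z\ne0$. This $\phi$ is nondegenerate at $\fn$.
\end{proof}

\section{From Frobenius splittings to Cartier operators}

We turn to the converse in Theorem \ref{intro:main}. The proof has two parts. We encode the splitting of an arbitrary map $R\to F_*N$ as the Frobenius splitting of an algebra. We then choose $N$ so that a splitting yields a Cartier operator.

\subsection{Encoding a splitting problem in an algebra}
Given a ring $P$ and a tuple $\ell=(\ell_1,\dots,\ell_b)$ of elements of $P$, put
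\[
Q=P[w_1,\dots,w_b,u_1,\dots,u_{p-2},t],\qquad h=t^p+\sum_{j=1}^b\ell_jw_j^{p-1}+\sum_{i=1}^{p-2}u_i^{p-1},\qquad P\langle\ell\rangle=Q/(h).
\]
Let $\epsilon$ be the map to $P$ that sets the new variables equal to zero. Write $\cH(P)\ell$ for the set of maps $a\mapsto\sum_j\chi_j(\ell_ja)$ with $\chi_j\in\cH(P)$. The next lemma is a computation in the style of \cite{Fed83}.

\begin{lemma}\label{lem:hasse}
If $\phi\in\cH(P\langle\ell\rangle)$, then $\epsilon\phi|_P\in\cH(P)\ell$. Conversely, every $\phi_0\in\cH(P)\ell$ extends to a map $\phi\in\cH(P\langle\ell\rangle)$ with $\epsilon\phi=\phi_0\epsilon$. In particular, for $c\in P$, the ring $P\langle c\rangle$ is Frobenius split if and only if $\lambda^1_c$ splits.
\end{lemma}

\begin{proof}
The $Q$-module $F_*Q$ is a finite direct sum of copies of $Q\otimes_PF_*P$. The map $Q\to Q/(h)$ has a $P$-linear section, since $h$ is monic in $t$. Hence $\phi$ lifts to some $\phi'\in\cH(Q)$ with $\phi'(hQ)\subseteq hQ$. Put $\chi(a)=\phi'(ha)/h$, so that $\phi'(a)=\chi(h^{p-1}a)$. There are only $p-2$ variables $u_i$, so
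\[
h^{p-1}\equiv\sum_j\ell_jg_j\pmod{(t^p,u_1^p,\dots,u_{p-2}^p)}
\]
for some $g_j\in Q$. Therefore $\epsilon\phi(a)=\sum_j\epsilon\chi(g_j\ell_ja)$ for $a\in P$, which proves the first assertion.

Conversely, let $\phi_0(a)=\sum\chi_j(\ell_ja)$. Put $f_j=-h^{p-1}t^{p-1}\prod_{i\ne j}w_i^{p-1}$, and let $\Pi$ be the product of all the new variables. In the multinomial expansion of $h^{p-1}$, consider the term that uses each of $\ell_jw_j^{p-1},u_1^{p-1},\dots,u_{p-2}^{p-1}$ exactly once. It contributes $\ell_j\Pi^{p-1}$ to $f_j$, because $(p-1)!=-1$. Every other term of $f_j$ is divisible by the $p$-th power of a variable, and has some exponent not congruent to $-1$ modulo $p$. Hence the map $a\mapsto\sum_j\wt\chi_j(f_ja)$ on $Q$ restricts to $\phi_0$ on $P$, and its composite with $\epsilon$ is $\phi_0\epsilon$. It preserves $hQ$ because $h^{p-1}$ divides each $f_j$.
\end{proof}

\begin{proposition}\label{prop:encode}
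Let $N$ be a finite $R$-module and let $n\in N$. There is an $R$-algebra $S$ of finite type with the following property. For every $R$-algebra $R'$, the ring $S\otimes_RR'$ is Frobenius split if and only if the map $R'\to F_*(N\otimes_RR')$ sending $1$ to $n\otimes1$ splits.
\end{proposition}

\begin{proof}
Choose generators $n=n_1,\dots,n_b$ of $N$, with defining relations $\sum_ja_{kj}n_j=0$ for $1\le k\le s$. A splitting of $1\mapsto n$ is the same as a tuple $\psi_1,\dots,\psi_b\in\cH(R)$ with
\begin{equation}\label{eq:system}
\psi_1(1)=1,\qquad\sum_j\psi_j(a_{kj}r)=0\quad\text{for all $k$ and all }r\in R.
\end{equation}
Let $P=R[v_1,\dots,v_b,z_1,\dots,z_s]$, and let $\Pi$ now be the product of these variables. Put
\[
\ell_j=v_j,\qquad\ell'_j=v_j+\sum_ka_{kj}z_k,\qquad c=\Pi^{p-1}/v_1,\qquad B=P\langle\ell\rangle\times_PP\langle\ell'\rangle,\qquad S=B\langle c\rangle .
\]
The fiber product $B$ is the direct sum of $P$ and the two augmentation ideals. So it is of finite type over $R$, it has both factors as ring retracts, and its formation commutes with base change. We may therefore assume that $R'=R$. By Lemma \ref{lem:hasse}, the ring $S$ is Frobenius split if and only if some $\phi\in\cH(B)$ has $\phi(c)=1$.

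Suppose that \eqref{eq:system} has a solution. Then
\[
\phi_0(a)=\sum_j\wt\psi_j(\ell_ja)=\sum_j\wt\psi_j(\ell'_ja)
\]
defines an element of $\cH(P)\ell\cap\cH(P)\ell'$ with $\phi_0(c)=\psi_1(1)=1$. The two extensions given by Lemma \ref{lem:hasse} glue to the required $\phi$.

Conversely, suppose that $\phi$ exists, and let $\phi_0$ be the composite of $\phi|_P$ with $B\to P$. Applying Lemma \ref{lem:hasse} to the two retracts of $B$, we can write
\[
\phi_0(a)=\sum_j\chi_j(\ell_ja)=\sum_j\chi'_j(\ell'_ja).
\]
For $r\in R$, let $\psi_j(r)$ be the constant term of $\chi'_j(r\Pi^{p-1})$. If $y\ne y'$ are variables of $P$, then $y'\Pi^{p-1}/y$ is divisible by $y'^p$. So any map in $\cH(P)$ sends its multiples to polynomials with zero constant term. Hence the constant term of $\phi_0(r\Pi^{p-1}/z_k)$ is $0$ by the first expression for $\phi_0$, and it is $\sum_j\psi_j(a_{kj}r)$ by the second. In the same way, $\phi_0(c)=1$ gives $\psi_1(1)=1$. Thus \eqref{eq:system} holds.
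\end{proof}

\subsection{\emph{F}-pure base rings}
Let $\omega$ be a dualizing complex for $R$, and consider the finite $R$-module
\[
C=\Hom_{D(R)}(\LL F^*\omega,\omega)=\Hom_{D(R)}(\omega,F_*\omega).
\]
An element $g\in C$ induces a map $g_\fp\colon E_\fp\to F_*E_\fp$ for each $\fp$. Since $H_\fp(\LL F^*\omega)=F^*E_\fp$, local duality \eqref{eq:locdual} gives an isomorphism
\begin{equation}\label{eq:C}
F^*E_\fp\overset{\sim}{\longrightarrow}\Hom_R(C,E_\fp),\qquad a\otimes z\longmapsto\bigl(g\mapsto a\,g_\fp(z)\bigr).
\end{equation}

\begin{lemma}\label{lem:C}
Let $R$ be $F$-pure. For every $R$-linear map $\Psi\colon F_*C\to R$, there is a Cartier operator $T$ on $\omega$ such that $T_\fp(g_\fp(z))=\Psi(g)z$ for all $\fp$, all $g\in C$, and all $z\in E_\fp$.
\end{lemma}

\begin{proof}
We first show that $\End_R(C)=R$. Nonzerodivisors act surjectively on each $E_\fp$, hence on each $F^*E_\fp$. So $C$ is torsion-free by \eqref{eq:C}. As $R$ is reduced, $C$ has rank one at each minimal prime. Hence $\End_R(C)$ lies between $R$ and its total ring of fractions.

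Let $a/b\in\End_R(C)$, so that $a^pC\subseteq b^pC$. If $z\in E_\fp$ is killed by $b$, then $1\otimes z\in F^*E_\fp$ is killed by $b^p$. By \eqref{eq:C} it is also killed by $a^p$, that is, $1\otimes az=0$. By $F$-purity, $az=0$. Thus $(0:_{E_\fp}b)\subseteq(0:_{E_\fp}a)$ for all $\fp$, which forces $a\in bR$.

It follows that $C\otimes_RF^*E_\fp=\Hom_R(\End_R(C),E_\fp)=E_\fp$. In other words, the evaluation map
\[
F_*C\otimes_RE_\fp\longrightarrow F_*E_\fp,\qquad g\otimes z\longmapsto g_\fp(z),
\]
is bijective for each $\fp$.

Let $K$ be the Cousin complex of $\omega$ for the codimension function $t$. It has terms $K^i=\bigoplus_{t(\fp)=i}E_\fp$ and it represents $\omega$ \cite[Ch.\ IV, \S3 and Ch.\ VI, \S1]{Har66}. The formation of Cousin complexes is functorial and commutes with $F_*$. So for each $g$, the maps $g_\fp$ form a chain map $K\to F_*K$. Evaluation is therefore an isomorphism of complexes $F_*C\otimes_RK\to F_*K$. Let $T$ be its inverse followed by $\Psi\otimes1$.
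\end{proof}

\begin{theorem}\label{thm:converse}
Let $R$ be an $F$-pure ring with a dualizing complex. The following are equivalent.
\begin{enumerate}
\item Every $F$-pure $R$-algebra of finite type is Frobenius split.
\item Every pure map $R\to F_*N$ with $N$ finite splits.
\item $R$ has enough Cartier operators.
\item $R$ satisfies \eqref{eq:star}.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:sufficient} gives $(iii)\Rightarrow(iv)$, and $(iv)\Rightarrow(i)$ is clear.

$(i)\Rightarrow(ii)$. Let $S$ be the algebra that Proposition \ref{prop:encode} attaches to a pure map $R\to F_*N$. For each maximal ideal $\fn$, the map $\wh{R_\fn}\to F_*(N\otimes\wh{R_\fn})$ splits by \eqref{eq:complete} and \eqref{eq:matlis}. So $S\otimes_R\wh{R_\fn}$ is Frobenius split. By faithfully flat descent \cite[Prop.\ 5.13]{HR76}, each $S\otimes_RR_\fn$ is $F$-pure, and hence so is $S$. Then $S$ is Frobenius split by $(i)$, and the given map splits.

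$(ii)\Rightarrow(iii)$. For each maximal ideal $\fn$, let $z_\fn$ generate the socle of $E_\fn$. By $F$-purity and \eqref{eq:C}, the map $C\to E_\fn$ given by $g\mapsto g_\fn(z_\fn)$ is nonzero.

Fix a maximal ideal $\fm$. Choose $g^{0}\in C$ with $g^{0}_\fm(z_\fm)=z_\fm$, and let $g^{1},\dots,g^{r}$ generate $\fm^{[p]}C$. For each $\fn$, some $g^{i}_\fn(z_\fn)$ is nonzero. So the map
\[
R\longrightarrow F_*(C^{\oplus(r+1)}),\qquad1\longmapsto(g^{0},\dots,g^{r}),
\]
remains injective after tensoring with each $E_\fn$, and hence it is pure. By $(ii)$, there are maps $\Psi_i\colon F_*C\to R$ with $\sum\Psi_i(g^{i})=1$. For $i>0$ we have $\Psi_i(g^{i})\in\fm$, so $\Psi_0(g^{0})\notin\fm$. The operator $T$ that Lemma \ref{lem:C} attaches to $\Psi_0$ satisfies $T_\fm(z_\fm)=\Psi_0(g^{0})z_\fm\ne0$.
\end{proof}

\begin{corollary}\label{cor:halves}
Let $R$ be any ring with a dualizing complex. If every $F$-pure $R$-algebra essentially of finite type is Frobenius split, then all these algebras have enough Cartier operators, and $R$ satisfies \eqref{eq:star}.
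\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:converse} to each such algebra, and recall that strongly $F$-regular rings are $F$-pure.
\end{proof}

\subsection{Regular base rings}
Let $R$ be regular and take $\omega=R$. Let $\fm$ be a maximal ideal of height $d$, let $x_1,\dots,x_d\in\fm$ be regular parameters at $\fm$, and put $x=x_1\cdots x_d$. The socle of $H^d_\fm(R)$ consists of the classes $[a/x]$, and $\phi\in\cH(R)$ sends $[a/x]$ to $[\phi(ax^{p-1})/x]$. Since $\fm^{d(p-1)}+\fm^{[p]}=x^{p-1}R+\fm^{[p]}$, we obtain
\begin{equation}\label{eq:regular}
\phi\text{ is nondegenerate at }\fm\iff\phi\bigl(\fm^{d(p-1)}\bigr)\not\subseteq\fm .
\end{equation}
By definition, $R$ is FORT if $c\in\Tr^1_R(c)^{[p]}$ for all $c\in R$ \cite{DEST}.

\begin{theorem}\label{thm:regular}
For a regular ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ satisfies \eqref{eq:star}.
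\item Every regular $R$-algebra of finite type is Frobenius split.
\item For every maximal ideal $\fm$, some $\phi\in\cH(R)$ satisfies the conditions in \eqref{eq:regular}.
\item $R$ is FORT.
\end{enumerate}
If $R$ is local with regular parameters $x_1,\dots,x_d$, they are also equivalent to:
\begin{enumerate}[resume]
\item $R[x_1^{1/p},\dots,x_d^{1/p}]$ is Frobenius split.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:sufficient} gives $(iii)\Rightarrow(i)$, and $(i)\Rightarrow(ii)$ is clear.

$(ii)\Rightarrow(iii)$. Extend regular parameters $x_1,\dots,x_d$ at $\fm$ to generators $x_1,\dots,x_n$ of $\fm$, with $x_j\in\fm^2$ for $j>d$. Take variables $u_{ij}$ for $i\le d$ and $j\le n$, and put
\[
B=R[u_{ij}]\bigl[1/\det(u_{ij})_{i,j\le d}\bigr],\qquad z_i=\sum_ju_{ij}x_j,\qquad S=B[t_1,\dots,t_d]/(t_i^p-z_i).
\]
We claim that $S$ is regular. After inverting $x_j$, we can solve the equations for $u_{1j},\dots,u_{dj}$, so $S_{x_j}$ is a localization of a polynomial ring over $R$. At a prime of $B$ containing $\fm$, the $z_i$ form a regular sequence generating $\fm B$. So at a prime of $S$ containing $\fm$, the $t_i$ form a regular sequence whose quotient is a localization of the regular ring $B/\fm B$. This proves the claim.

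Let $\sigma$ be a Frobenius splitting of $S$. Let $\pi\colon S\to R$ take the coefficient of $(t_1\cdots t_d)^{p-1}$ in the monomial basis over $B$, and then set $u_{ij}=\delta_{ij}$. We have $\pi\sigma((z_1\cdots z_d)^{p-1})=1$, and $(z_1\cdots z_d)^{p-1}\in\fm^{d(p-1)}B$. Hence, for some $b\in B$, the map $r\mapsto\pi\sigma(br)$ satisfies \eqref{eq:regular}.

$(iii)\Rightarrow(iv)$. Put $J=\Tr^1_R(c)$. Embed $R/J$ in a finite sum $\bigoplus E_{\fp_i}$, with $1\mapsto(z_i)$. The ring $R$ is Cartier separated, so \eqref{eq:ann} gives $c\otimes z_i=0$ for all $i$. Since Frobenius is flat, $c\otimes1=0$ in $F_*R\otimes R/J$. That is, $c\in J^{[p]}$.

$(iv)\Rightarrow(iii)$. If $c\in\fm^{d(p-1)}\smallsetminus\fm^{[p]}$, then $\Tr^1_R(c)\not\subseteq\fm$.

Finally, the ring in $(v)$ is regular, so $(ii)\Rightarrow(v)$. A Frobenius splitting of this ring, followed by the coefficient of $x^{(p-1)/p}$, restricts to a map $\phi\in\cH(R)$ with $\phi(x^{p-1})=1$. So $(v)\Rightarrow(iii)$.
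\end{proof}

\section{Cases where \emph{F}-solidity is enough}

Criterion \eqref{eq:regular} can often be met starting from any nonzero map $F_*R\to R$.

\begin{proposition}\label{prop:solid}
An $F$-solid ring $R$ has enough Cartier operators in each of the following cases.
\begin{enumerate}
\item $R$ is a Dedekind domain.
\item $R$ is regular local with regular parameters $x_1,\dots,x_d$, and there is a ring map $\theta\colon R\to R\ps{t_1,\dots,t_d}$ that is the identity modulo $(t)$ and satisfies $\theta(x_i)=x_i+t_i$.
\end{enumerate}
\end{proposition}

\noindent For discrete valuation rings, compare \cite[Prop.\ 3.4.1]{DM20} and \cite[\S3]{DEST}.

\begin{proof}
Let $0\ne\phi\in\cH(R)$.

$(i)$ Extend $\phi$ to the fraction field, and let $\fm$ be a nonzero prime. Since $\phi(\fm^{-pj})=\fm^{-j}\phi(R)$, there is a largest $j\ge0$ with $\phi(\fm^{-j})\subseteq R$. Then $\phi(\fm^{-j}\fm^{p-1})=\fm\,\phi(\fm^{-j-1})\not\subseteq\fm$. So $r\mapsto\phi(ar)$ satisfies \eqref{eq:regular} for some $a\in\fm^{-j}$.

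$(ii)$ Extend $\theta$ to an automorphism of $R\ps t$ fixing the $t_i$, and put $\Phi=\theta\wt\phi\,\theta^{-1}$. Choose $a\in R$ with $b=\phi(a)\ne0$. We have $\wt\phi\bigl(a\prod(x_i-t_i)^{p-1}\bigr)=b$, and hence $\Phi(\theta(a)x^{p-1})=\theta(b)$. The map $R\to(R/\fm)\ps t$ induced by $\theta$ becomes an isomorphism after completion, so it is injective. Thus the coefficient of some monomial $t^\alpha$ in $\theta(b)$ is a unit. The map sending $r$ to the coefficient of $t^\alpha$ in $\Phi(\theta(a)r)$ satisfies \eqref{eq:regular}.
\end{proof}

Let $k$ be a field of characteristic $p$, complete for a nontrivial non-Archimedean absolute value. The Tate algebra $T_n(k)$ consists of the power series in $X_1,\dots,X_n$ whose coefficients tend to zero. The convergent power series ring $K_n(k)$ consists of those whose coefficients grow at most exponentially. Both rings are excellent and regular, and $K_n(k)$ is local. Their maximal ideals have height $n$ and residue fields finite over $k$. See \cite[\S2.2]{Bos14} and \cite[Thms.\ 2.7 and 4.3]{DM23}.

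\begin{corollary}\label{cor:affinoid}
Let $R$ be a $k$-affinoid algebra of positive dimension, or let $R=K_n(k)$ with $n>0$. The following are equivalent.
\begin{enumerate}
\item There is a nonzero continuous $k$-linear map $k^{1/p}\to k$.
\item $R$ has enough Cartier operators.
\item $R$ satisfies \eqref{eq:star}.
\end{enumerate}
\end{corollary}

\begin{proof}
$(i)\Rightarrow(ii)$. Regard the functional as $\lambda\in\cH(k)$. Continuity means that $|\lambda(a)|$ is bounded by a constant times $|a|^{1/p}$. So $\wt\lambda$ preserves $T_n(k)$ and $K_n(k)$. A maximal ideal $\fm$ of either ring contracts to a maximal ideal $\fn$ of $k[X_1,\dots,X_n]$. By Lemma \ref{lem:nondeg}$(iii)$ and \eqref{eq:regular}, we have $\wt\lambda(\fn^{n(p-1)})\not\subseteq\fn$. Hence $\wt\lambda$ is nondegenerate at $\fm$. Now pass to quotients.

$(ii)\Rightarrow(iii)$ is Theorem \ref{thm:sufficient}.

$(iii)\Rightarrow(i)$. By \cite[Thms.\ 3.1 and 4.4]{DM23}, it suffices to show that $T_1(k)$ or $K_1(k)$ is Frobenius split. If $R=K_n(k)$, then $K_1(k)$ is a regular quotient of $R$. If $R$ is affinoid, let $B$ be the normalization of a one-dimensional quotient domain of $R$. Then $B$ is regular and module-finite over $R$, so it is Frobenius split. By Noether normalization, $B$ is a module-finite extension of the principal ideal domain $T_1(k)$. So $T_1(k)$ is a direct summand of $B$, and it is Frobenius split as well.
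\end{proof}

\section{\emph{F}-solidity is not always enough}

Proposition \ref{prop:solid} does not extend to all regular local rings of dimension two.

\begin{theorem}\label{thm:example}
For every prime $p$, there is an excellent regular local ring $A$ of characteristic $p$, with regular parameters $x,y$, that has the following properties.
\begin{enumerate}
\item $A$ is $y$-adically complete, and $A/yA$ has enough Cartier operators.
\item $A$ is split $F$-regular, and every quotient domain of $A$ is $F$-solid.
\item Neither $A/y^2A$ nor $A$ has enough Cartier operators.
\item The regular local ring $A[x^{1/p},y^{1/p}]$ is $F$-solid and not Frobenius split.
\end{enumerate}
\end{theorem}

\noindent Every reduced $A/y^2A$-algebra is an $A/yA$-algebra, so the Gorenstein ring $A/y^2A$ satisfies \eqref{eq:star}. Thus Theorem \ref{thm:converse} fails without $F$-purity.

We construct $A$ by deforming a ring of convergent power series along a discontinuous derivation. The use of convergent series to rule out maps with discontinuous coefficients comes from \cite{DM23}.

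\subsection{The construction}
Let $k=\FF_p(b_1,b_2,\dots)$ and $k_n=\FF_p(b_1,\dots,b_n)$. Give $k$ the Gauss absolute value with $|b_n|=2^n$. Let $\mu$ be the Frobenius splitting of $k$ that kills every monomial in the $b_n$ that is not a $p$-th power. We have $|\mu(a)|^p\le|a|$ for polynomials $a$, and hence for all $a\in k$. Put
\[
V=\Bigl\{\sum a_ix^i\in k\ps x:\text{there is $\rho\ge1$ with }|a_i|\le\rho^{\,i+1}\text{ for all }i\Bigr\}.
\]
This is a discrete valuation ring with completion $k\ps x$, and $V\ne k\ps x$.

Let $\Omega=k\ps{x,w}$ and $\Omega_n=k_n\ps{x,w}$. The Frobenius splitting
\[
\Phi\Bigl(\sum a_{ij}x^iw^j\Bigr)=\sum\mu(a_{pi,pj})x^iw^j
\]
of $\Omega$ preserves $V$ and $V\ps w$. So $V$ is excellent by \cite[Thm.\ 7.4.1]{DM20}, and it has enough Cartier operators by Proposition \ref{prop:solid}.

Put $s_n=b_1+\dots+b_n$ and $u_n=1-ws_n$, with $u_0=1$. The rules
\[
\theta(x)=x,\qquad\theta(w)=w,\qquad\theta(b_n)=b_nu_{n-1}/u_n
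\]
define a continuous automorphism $\theta$ of $\Omega$. It is the identity modulo $w$, and it restricts to an automorphism of each $\Omega_n$. For $g\in k\ps x$ we have $\theta(g)\equiv g+w\delta(g)$ modulo $w^2$, where $\delta$ is the derivation of $k$ with $\delta(b_n)=b_n^2$, applied to coefficients.

Set $y=xw$. Then $k\ps{x,y}\subset\Omega$ consists of the series in which the coefficient of each $w^j$ is divisible by $x^j$. Define
\[
W=\theta(V\ps w),\qquad A=k\ps{x,y}\cap W.
\]
Since $W$ contains $x$ and $\theta(k\ps w)=k\ps w$, the ring $A$ contains $k[x,y]$.

\begin{lemma}\label{lem:A}
The ring $A$ is an excellent regular local ring with completion $k\ps{x,y}$. It is $y$-adically complete, and $A/yA=V$. For every $v\in xV$, some $f\in A$ is congruent to $v+y\delta(v)/x$ modulo $y^2k\ps{x,y}$.
\end{lemma}

\begin{proof}
The ring $W$ is $w$-adically closed in $\Omega$ and satisfies $W\cap y\Omega=yW$, since $V\ps w$ has these properties. Hence $A\cap y^nk\ps{x,y}=y^nA$, the ring $A$ is $y$-adically complete, and $A/yA\subseteq V$.

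Let $v_0\in V$. The coefficient of $w^j$ in $f=\theta(\sum v_lw^l)$ is $v_j$ plus a series in $k\ps x$ determined by $v_0,\dots,v_{j-1}$. So we can choose $v_1,v_2,\ldots\in k[x]$ in turn to make this coefficient divisible by $x^j$. Then $f\in A$ lifts $v_0$. If $v_0\in xV$, we may take $v_1=0$, which gives the last assertion.

Thus $A/yA=V$. By completeness, $A$ is Noetherian and local, and it is regular with parameters $x,y$ and residue field $k$. Its completion is therefore $k\ps{x,y}$. It is excellent by a theorem of Rotthaus \cite{Rot79}: an $I$-adically complete local ring is quasi-excellent if its quotient by $I$ is.
\end{proof}

\begin{lemma}\label{lem:phi}
There is a map $\phi\in\cH(A)$ such that $\phi(f)=\wt\mu\bigl((x-s_ny)^{p-1}f\bigr)$ for all $n$ and all $f\in k_n[x,y]$. Here $\wt\mu\in\cH(k[x,y])$ is given by \eqref{eq:tilde}.
\end{lemma}

\begin{proof}
The map $\Phi'=\theta\Phi\theta^{-1}$ preserves $W$. We claim that on $\Omega_n$ it agrees with $\Phi_n(f)=\Phi(u_n^{p-1}f)$. For $g\in\Omega_{n-1}$ and $0\le j<p$, the element
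\[
u_n^{p-1}\theta(b_n)^jg=b_n^j\,u_{n-1}^j\,(u_{n-1}-wb_n)^{p-1-j}g
\]
is a polynomial in $b_n$ over $\Omega_{n-1}$ with exponents between $j$ and $p-1$. The map $\Phi$ kills $b_n^i\Omega_{n-1}$ for $0<i<p$. So $\Phi_n(\theta(b_n)^jg)$ is $0$ for $j>0$, and it is $\Phi_{n-1}(g)$ for $j=0$. By induction, $\Phi_n$ fixes $1$ and kills every other monomial in $x,w,\theta(b_1),\dots,\theta(b_n)$ with exponents less than $p$. The same is true of $\Phi'$. These monomials form a basis of $\Omega_n$ over $\Omega_n^p$, which proves the claim.

For $g\in k[x,y]$ we have $\Phi(xyg)=xy\,\wt\mu(g)$. Also, $xu_n=x-s_ny$. So for $f\in k_n[x,y]$,
\[
x\,\Phi'(yf)=\Phi(x^pu_n^{p-1}yf)=xy\,\wt\mu\bigl((x-s_ny)^{p-1}f\bigr).
\]
By continuity, $\Phi'$ preserves $yk\ps{x,y}$. It therefore preserves $W\cap yk\ps{x,y}=yA$, and we take $\phi(f)=\Phi'(yf)/y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}
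Assertion $(i)$ has been proved.

$(ii)$ Let $0\ne c\in A$ have order $m$ and initial form $c_m$. Choose $q=p^e>m$, and a polynomial $c'\in k[x,y]$ congruent to $c$ modulo $(x^q,y^q)$. The $s_n$ are distinct, so for large $n$ we have $c'\in k_n[x,y]$ and $c_m(s_n,1)\ne0$. Put $L=x-s_ny$. Then $c'\notin(L,y^q)$, and hence $L^{q-1}c'\notin(L^q,y^q)=(x^q,y^q)$. So there is $r\in k_n[x,y]$ with $rL^{q-1}c'\equiv(xy)^{q-1}$ modulo $(x^q,y^q)$. By Lemma \ref{lem:phi},
\[
\phi^e(rc)\equiv\phi^e(rc')=\wt\mu^{\,e}(L^{q-1}rc')\equiv1\pmod{(x,y)}.
\]
Thus $A$ is split $F$-regular. A quotient domain of $A$ other than $A$ and $V$ is complete local, because it is $y$-adically complete and is Artinian modulo $y$. It is therefore $F$-solid \cite[Thm.\ 5.3.1]{DM20}.

$(iii)$ By Proposition \ref{prop:permanence}, it suffices to treat $B=A/y^2A$. This is a Gorenstein local ring, so its dualizing complex is $B$ up to a shift. The socle of $B_x/B$ consists of the classes $ay/x$ with $a\in k$. Suppose that $\psi\in\cH(B)$ is nondegenerate. After precomposing with multiplication by an element of $k$, we have $\psi(x^{p-1}y)\notin xB$. The image of $\psi$ is killed by $y$, so it lies in $yB\simeq V$. Rescaling by a unit, we get an $A$-linear map
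\[
\chi\colon F_*B\longrightarrow V\qquad\text{with}\qquad\chi(x^{p-1}y)=1.
\]

For $a\in k$, put $\eta(a)=ax^p+\delta(a)x^{p-1}y$. Given $\gamma\in k$, let $a=-\gamma^p/b_n$, with $n$ so large that $|a|\le1$. Then $\delta(a)=\gamma^p$, and so
\[
\chi(\eta(a))=x\chi(a)+\gamma\equiv\gamma\pmod x.
\]
Now fix $g\in k\ps x\smallsetminus V$. By the last congruence, we can choose $a_0,a_1,\ldots\in k$ in turn, with $|a_i|\le1$, such that $\sum_ix^i\chi(\eta(a_i))=g$. The series $v=\sum a_ix^{p(i+1)}$ lies in $xV$. By Lemma \ref{lem:A}, the element
\[
f=v+y\delta(v)/x=\sum_ix^{pi}\eta(a_i)
\]
of the $x$-adic completion of $B$ lies in $B$. Since $\chi$ is $x$-adically continuous, $g=\chi(f)\in V$. This is a contradiction.

$(iv)$ By $(iii)$ and Theorem \ref{thm:regular}, the ring $A[x^{1/p},y^{1/p}]$ is not Frobenius split. It is $F$-solid because it is a module-finite extension domain of the $F$-solid domain $A$ \cite[Rem.\ 5.2.2(4)]{DM20}.\qed

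\section{Some open questions}\label{sec:questions}

The equivalence of $(i)$--$(iii)$ in Theorem \ref{thm:general} holds for all Noetherian rings, and so does the implication $(i)\Rightarrow(ii)$ in Theorem \ref{thm:converse}. The dualizing complex enters the converse only through the module $C$.

\begin{question}
Let $R$ be an $F$-pure ring that satisfies \eqref{eq:star} and has no dualizing complex. Does $R$ satisfy conditions $(i)$--$(iii)$ of Theorem \ref{thm:general}?
\end{question}

Step 2 in the proof of Theorem \ref{thm:general} shows that those conditions force the formal fibers at maximal ideals to be reduced. For Dedekind domains they force excellence, by \cite[Thm.\ 7.4.1]{DM20}.

\begin{question}
Is every ring with enough Cartier operators excellent?
\end{question}

\end{document}
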